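\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\iks}{iks}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\sT}{\mathscr T}
\newcommand{\sO}{\mathscr O}
\newcommand{\sL}{\mathscr L}
\newcommand{\cC}{\mathcal C}
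\newcommand{\ol}{\overline}
\newcommand{\dbar}{\bar\partial}

\title{Stable rigidity of arbitrary towers of curve fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Patakfalvi proved that a tower of smooth non-isotrivial curve fibrations is rigid if the base curve is projective, or if the tower has two levels of maximal variation. We show that every family of canonically polarized manifolds birational to a tower of non-isotrivial curve fibrations is stably rigid, whatever the height, the base and the singular fibers.

We also determine all deformations of families whose fibers are iterated irrational pencils without uniruled divisors. This proves Viehweg's rigidity conjecture for all towers with generic fibers of genus at least two. Finally, we construct stably rigid towers whose iterated Kodaira--Spencer map is zero.
\end{abstract}

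\maketitle

\tableofcontents

\section{Introduction}

Parshin \cite{Par} and Arakelov \cite{Ara} proved that a fixed curve carries only finitely many non-isotrivial families of curves of a given genus $g\ge2$. Their proof has two halves: such families fall into finitely many deformation types, and none of them deforms. Kov\'acs and Lieblich \cite{KL} extended the first half to canonically polarized manifolds of any dimension. The second half does not extend, as one sees by multiplying a family by a constant curve. Finiteness in higher dimensions thus depends on recognizing the families that are rigid.

\begin{defn}\label{def:rigid}
Let $f:X\to U$ be a family of canonically polarized manifolds. A \emph{deformation} of $f$ is a family $Y\to U\times T$ of canonically polarized manifolds, where $(T,0)$ is a smooth pointed curve and $Y_0\cong X$ over $U$. We call $f$ \emph{rigid} if $Y_t\cong X$ over $U$ for every deformation and every $t\in T$.

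Following \cite{Pat}, we call $f$ \emph{stably rigid} if a family $X'\to U'$ of canonically polarized manifolds is rigid whenever there are a dominant morphism $U'\to U$ and a finite surjective $U'$-morphism $X'\to X\times_UU'$.
\end{defn}

One sufficient condition is conjectural, and another is known.

\begin{conj}[Viehweg's rigidity conjecture, see {\cite[\S1]{Pat}}]\label{conj:viehweg}
A family $X\to U$ with quasi-finite moduli map and relatively ample $\Omega_{X/U}$ is rigid.
\end{conj}

\begin{thm}[{\cite[Corollary 8.4]{VZ}, \cite[Theorem 4.14]{Kov}, \cite[\S7]{Pat}}]\label{thm:VZ}
A family $f:X\to U$ of canonically polarized $n$-folds over a curve is rigid if its iterated Kodaira--Spencer map $\iks_f:\sT_U^{\otimes n}\to R^nf_*(\wedge^n\sT_{X/U})$ is injective.
\end{thm}

The question whether Theorem \ref{thm:VZ} accounts for all stably rigid families is raised in \cite[\S1]{Pat}. That paper studies rigidity for the following class.

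\begin{defn}\label{def:tower}
A \emph{tower} of height $n$ over $U$ is a sequence of projective morphisms of varieties
\[
X_n\xrightarrow{f_n}X_{n-1}\xrightarrow{f_{n-1}}\cdots\xrightarrow{f_2}X_1\xrightarrow{f_1}X_0=U
\]
whose generic fibers are geometrically integral curves. We write $\Var f_i$ for the number of moduli of the normalizations of the general fibers of $f_i$. The tower is \emph{smooth} if $U$ is a manifold and every $f_i$ is a family of smooth curves of genus at least two.
\end{defn}

\begin{thm}[\cite{Pat}]\label{thm:Pat}
Let $f:X_n\to U$ be a smooth tower over a curve.
\begin{enumerate}
\item If $U$ is projective and $\Var f_i\ge1$ for all $i$, then $f$ is rigid.
\item If $n=2$ and $\Var f_i=i$ for $i=1,2$, then $\iks_f$ is injective, so $f$ is rigid.
\end{enumerate}
\end{thm}

Later work has mostly gone in other directions. There are rigidity theorems for pointed families \cite{JSZ}, for families in general position with respect to a period map \cite{CHSZ,ELT}, and for certain Calabi--Yau families \cite{SYZ}. The arithmetic Shafarevich conjecture for smooth towers is proved in \cite{NT}.

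\subsection{Results of the paper}

Our first theorem keeps only the hypothesis $\Var f_i\ge1$ of Theorem \ref{thm:Pat}, and strengthens rigidity to stable rigidity.

\begin{thm}\label{thm:main}
Let $U$ be a manifold and $f:X\to U$ a family of canonically polarized manifolds. If $X$ is birational over $U$ to a tower with $\Var f_i\ge1$ for all $i$, then $f$ is stably rigid.
\end{thm}

The base need not be compact or one-dimensional. The $X_i$ and the fibers of the $f_i$ may be arbitrarily singular, and generic fibers of genus one are allowed. In particular, singular fibers of $f_2$ over a general point of $U$, which were suspected in \cite[\S1]{Pat} to be an obstacle, do not affect rigidity. For smooth towers the hypothesis is also necessary.

\begin{defn}
A family $X\to U$ of canonically polarized manifolds \emph{has a constant factor} if there are a dominant morphism $U'\to U$, a family $W\to U'$ of canonically polarized manifolds, a canonically polarized manifold $Z$ of positive dimension, and a finite surjective $U'$-morphism $W\times Z\to X\times_UU'$. The fibers of $W$ may be points.
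\end{defn}

\begin{cor}\label{cor:smooth}
For a smooth tower $f:X_n\to U$ the following are equivalent:
\begin{enumerate}
\item $\Var f_i\ge1$ for all $i$;
\item $f$ is stably rigid;
\item $f$ has no constant factor.
\end{enumerate}
\end{cor}

A singular tower with an isotrivial level may or may not be rigid. To treat such towers we pass to a larger class, defined by a condition on one fiber.

\begin{defn}
A \emph{pencil of genus $g$} on a projective manifold is a surjective morphism with connected fibers onto a smooth projective curve of genus $g$. A projective manifold is an \emph{iterated pencil} if it is a point, or if it has a pencil of genus at least two some smooth fiber of which is an iterated pencil.
\end{defn}

This class contains the manifolds birational to towers over a point with generic fibers of genus at least two. It also contains the submanifolds of smooth towers over a point, such as products of curves of genus at least two (Lemma \ref{lem:iterated}).

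\begin{thm}\label{thm:split}
Let $U$ and $T$ be manifolds and $Y\to U\times T$ a family of canonically polarized manifolds. Assume that some fiber is an iterated pencil and that some fiber contains no uniruled divisor. Then
\[
Y\cong(A\times A')/G\qquad\text{over }U\times T,
\]
where $A\to U$ and $A'\to T$ are smooth projective morphisms of manifolds, and $G$ is a finite group acting on $A$ over $U$, on $A'$ over $T$, and freely on $A\times A'$.
\end{thm}

The condition on uniruled divisors cannot be omitted (Example \ref{ex:sharp}).

\begin{cor}\label{cor:viehweg}
Let $f:X\to U$ be a family of canonically polarized manifolds, one of whose fibers is an iterated pencil.
\begin{enumerate}
\item If some fiber contains no uniruled divisor, then $f$ is stably rigid if and only if it has no constant factor.
\item If $f$ is not isotrivial and some fiber has ample cotangent bundle, then $f$ is stably rigid. In particular, Conjecture \ref{conj:viehweg} holds for iterated pencils of every dimension.
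\end{enumerate}
\end{cor}

By \cite{KL}, for a fixed manifold $U$ and a fixed Hilbert polynomial there are only finitely many rigid families. So there are only finitely many as in Theorem \ref{thm:main} or Corollary \ref{cor:viehweg}(2).

Our last theorem answers the question following Theorem \ref{thm:VZ} in the negative. It also shows that Theorem \ref{thm:main} cannot be proved by the method of Theorem \ref{thm:Pat}(2).

\begin{thm}\label{thm:iks}
For every $n\ge3$ there is a smooth tower $f$ of height $n$ over a curve which is stably rigid and satisfies $\iks_f=0$.
\end{thm}

\begin{rem}
For smooth towers, Patakfalvi shows that the stack of towers is finite and \'etale over the moduli stack (\cite[\S5]{Pat}, \cite{PatF}). Plain rigidity of smooth towers over an affine base can be deduced from this and the Arakelov--Parshin theorem, one level at a time. Singular towers, and hence branched covers of smooth ones, present a further difficulty: the discriminant of a level might move during a deformation. Proposition \ref{prop:key} excludes this.

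The proof of that proposition adapts to critical values the classical argument that the sections of a non-isotrivial curve fibration do not move. Deformation invariance of pencils of genus at least two is due to Siu, Beauville and Catanese (see \cite{Cat91}), and our treatment of genus one follows the method of \cite[\S4.4]{Del}. Theorem \ref{thm:split} has its models in \cite{Cat00} and \cite{BHPS}, which study deformations of varieties that are already known to be products or free quotients of products.
\end{rem}

\begin{rem}
We do not prove Conjecture \ref{conj:viehweg} for manifolds that are not iterated pencils. We also do not decide whether $\iks_f$ is injective when $n\ge3$ and all the variations are maximal.
\end{rem}

\subsection{Organization of the paper}

Section \ref{sec:basic} collects standard facts and a few preliminary lemmas. Sections \ref{sec:key} and \ref{sec:pencils} supply the two ingredients of our inductions: discriminants do not move, and pencils deform. Theorem \ref{thm:main} and Corollary \ref{cor:smooth} are proved in Section \ref{sec:towers}. Theorem \ref{thm:split} and Corollary \ref{cor:viehweg} are proved in Section \ref{sec:products}, and Theorem \ref{thm:iks} in Section \ref{sec:iks}.

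\subsection{Notation}

We work over $\bC$. Varieties are integral and quasi-projective, and a manifold is a smooth variety. A \emph{family} is a smooth projective morphism with connected fibers onto a manifold. A projective manifold is canonically polarized if its canonical sheaf is ample; a point counts as such. Tangent sheaves are written $\sT$. To \emph{shrink} a variety is to replace it by a dense open subset. An open subset is \emph{big} if its complement has codimension at least two.

An \emph{\'etale cover} is finite and connected. When we pass to an \'etale cover of a base, we pull back all objects, choose a point over any marked point, and keep the notation. For $A\to U$, $A'\to T$ and an open $S\subseteq U\times T$, the preimage of $S$ in $A\times A'$ is denoted by $(A\times A')_S$.

\section{Basic concepts}\label{sec:basic}

We begin with the classical results that are used repeatedly.

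\begin{fact}\label{fact}\leavevmode
\begin{enumerate}
\item\label{f:isom} Let $Y$ and $Y'$ be smooth and projective over a manifold $S$, with relatively ample canonical sheaves and possibly disconnected fibers. Then $\Isom_S(Y,Y')$ is finite and unramified over $S$ (see \cite{Vie}). Hence its reduced irreducible components that dominate $S$ are \'etale over $S$.
\item\label{f:AP} A non-isotrivial family of curves of genus at least two over a smooth curve is rigid \cite{Par,Ara}.
\item\label{f:pos} Let $\pi:\ol C\to\ol B$ be a non-isotrivial, relatively minimal, semistable fibration of genus $g\ge1$ from a smooth projective surface onto a curve. Then $\omega_{\ol C/\ol B}\sim_\bQ N+\pi^*H$ for $\bQ$-divisors $N\ge0$ and $H$ ample. For $g\ge2$ this holds because $\omega_{\ol C/\ol B}$ is big \cite{Ara}, and for $g=1$ by the canonical bundle formula.
\item\label{f:abh} If a birational map from a normal variety to a manifold sends the generic point of a prime divisor $R$ to a point of codimension at least two, then $R$ is birationally ruled over its image. Consequently, a rational $B$-map from a manifold to a projective $B$-variety whose fibers contain no rational curves is a morphism \cite[VI.1]{KolR}.
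\item\label{f:fin} A projective manifold has finitely many surjective morphisms onto a given canonically polarized manifold \cite{KO}. It maps onto only finitely many canonically polarized manifolds, up to isomorphism \cite[Corollary 1.4]{HM}.
\end{enumerate}
\end{fact}

In the next three statements $U$ and $T$ are manifolds and $S\subseteq U\times T$ is a big open subset.

\begin{rem}\label{rem:big}
We have $\pi_1(S)=\pi_1(U)\times\pi_1(T)$. So a finite \'etale $S$-scheme becomes trivial after Galois \'etale covers of $U$ and $T$. After an \'etale cover of $T$ alone, it becomes the pullback of a finite \'etale $U$-scheme.

If $U'\subseteq U$ and $T'\subseteq T$ are general complete intersection curves, then $(U'\times T')\setminus S$ is finite, so $U'\times T'\subseteq S$ after shrinking $U'$. Such products pass through general points of $S$ with general tangent directions. We call this \emph{cutting down to curves}.
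\end{rem}

\begin{lem}\label{lem:trivial}
Assume that $U\times\{0\}\subseteq S$ for some $0\in T$. Let $Y\to S$ be smooth and projective with relatively ample canonical sheaf. If $Y_{u,t}\cong Y_{u,0}$ for general $(u,t)$, then after an \'etale cover of $T$ there is an $S$-isomorphism $(Y_0\times T)_S\to Y$ that is the identity over $t=0$.
\end{lem}

\begin{proof}
By Fact \ref{fact}\eqref{f:isom}, the scheme $\Isom_S((Y_0\times T)_S,Y)$ has a component $I$ that is finite and \'etale over $S$. After an \'etale cover of $T$ we have $I=(I_0\times T)_S$ with $I_0\to U$ finite \'etale. Let $\phi(i,t)$ be the tautological isomorphism over $I$, and put $\psi(i,t)=\phi(i,t)\circ\phi(i,0)^{-1}$.

The two pullbacks of $\psi$ to $I\times_SI$ agree over $t=0$, and this locus meets every connected component of $I\times_SI$. As the $\Isom$ scheme is unramified and separated, they agree everywhere. Thus $\psi$ descends to $S$.
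\end{proof}

\begin{lem}\label{lem:curves}
For a family $\cC\to S$ of curves of genus at least two, the isomorphism class of $\cC_{u,t}$ is independent of $u$ or independent of $t$.
\end{lem}

\begin{proof}
If it depended on both, it would still do so after cutting down to curves. This contradicts Fact \ref{fact}\eqref{f:AP}.
\end{proof}

The remaining two lemmas concern the covers in the definition of stable rigidity.

\begin{lem}\label{lem:covers}
Let $X\to U$ be a family birational to a tower with $\Var f_i\ge1$ for all $i$. Let $U'\to U$ be dominant, and let $X'\to U'$ be a family with a generically finite dominant rational $U'$-map to $X\times_UU'$. Then $X'$ is birational to a tower over $U'$ with $\Var f_i'\ge1$ for all $i$.
\end{lem}

\begin{proof}
Let $K_i'$ be the algebraic closure of $\bC(U')\,\bC(X_i)$ in $\bC(X')$. Suitable models of the fields $K_i'$ form a tower over $U'$, and the general fibers of $f_i'$ dominate general fibers of $f_i$. A fixed curve dominates only countably many smooth projective curves. For genus at least two this is Fact \ref{fact}\eqref{f:fin}, and for genus one it holds because the Jacobian has countably many quotients. So $\Var f_i'=0$ would force $\Var f_i=0$.
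\end{proof}

\begin{lem}\label{lem:constant}
A family with a constant factor is not stably rigid.
\end{lem}

\begin{proof}
Let $W\times Z\to X\times_UU'$ be as in the definition. Choose a very ample $L$ on $Z$, and let $Z_t\to Z$ be the double covers branched along the smooth members of a general line in $|2L|$, parametrized by an affine curve. The $Z_t$ are canonically polarized. If $W\times Z_0\to U'$ were rigid, then $W_u\times Z_0\cong W_u\times Z_t$ for all $t$. This manifold would have infinitely many surjections onto $Z$, distinguished by their critical values. This contradicts Fact \ref{fact}\eqref{f:fin}.
\end{proof}

\section{Positivity and discriminants}\label{sec:key}

In this section $\pi:C\to B$ is a family of curves of genus $g\ge1$, $T$ is a manifold, $S\subseteq B\times T$ is a big open subset, and $Y\to S$ is a family. We are given a surjective $S$-morphism
\[
p:Y\to(C\times T)_S .
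\]
Its \emph{discriminant} $\Delta$ is the image of the locus where $p$ is not smooth. Since $Y\to S$ is smooth, $\Delta_s$ is the set of critical values of the restriction of $p$ to $Y_s$. Hence $\Delta$ is finite over $S$.

\begin{prop}\label{prop:key}
Let $D$ be a prime divisor of $(C\times T)_S$ contained in $\Delta$.
\begin{enumerate}
\item If $\pi$ is not isotrivial, then $D$ does not dominate $C$.
\item If $C=F\times B$ for a curve $F$ of genus at least two, then $D$ does not dominate both $F\times B$ and $F\times T$.
\end{enumerate}
\end{prop}

\begin{proof}
Assume that $D$ dominates $C$. The map $D\to S$ is finite and surjective, so near a general point $D$ is the graph of a holomorphic function $\gamma(b,t)$, in a fiber coordinate on $C$. Our assumption says that the derivative of $\gamma$ in the $T$-direction is not zero. In case (2), $D$ dominates $F\times T$ exactly when the derivative in the $B$-direction is not zero. These conditions, and non-isotriviality, survive cutting down to curves. So we may assume that $B$ and $T$ are curves and that $S=B\times T$.

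\emph{Step 1: a model at the boundary.} After a finite base change and shrinking $B$, the map $\pi$ extends to a relatively minimal semistable fibration $\ol C\to\ol B$ over the smooth compactification of $B$. In case (2) we take $\ol C=F\times\ol B$. Put $\omega=\omega_{\ol C/\ol B}$, and let $Z$ be the normalization of $\ol B\times T$ in the function field of $D$. After shrinking $T$ we may assume that
\begin{itemize}
\item $Z\to T$ is smooth, and the natural map $c:Z\to\ol C$ is a morphism;
\item the reduced preimage of $(\ol B\setminus B)\times T$ in $Z$ is \'etale over $T$;
\item $T$ carries a nowhere vanishing vector field $\partial$.
\end{itemize}
The vector field $(0,\partial)$ on $\ol B\times T$ lifts to a rational vector field on $Z$, again written $\partial$. It is tangent to the fibers of $Z\to\ol B$. Therefore $\sigma:=dc(\partial)$ is a rational section of $c^*\omega^{-1}$, and $\sigma\ne0$ because $c$ is dominant. We claim that $\sigma$ is regular.

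\emph{Step 2: regularity over $B$.} As $Y\to B\times T$ is smooth, $(0,\partial)$ lifts to a $C^\infty$ vector field $w$ of type $(1,0)$ on $Y$. Write $p_C:Y\to C$ for the first component of $p$. Near a general point of $D$ we can choose critical points $y(b,t)\in Y_{b,t}$, depending holomorphically on $(b,t)$, with $p_C(y(b,t))=\gamma(b,t)$. The vector $w_y-\partial y$ is tangent to $Y_{b,t}$. Since $y$ is a critical point, $dp_C$ kills this vector. Hence
\[
\sigma=dp_C(\partial y)=dp_C(w_y).
\]
The map $Y\to B\times T$ is proper, so the right side is bounded over compact subsets of $B\times T$. Thus $\sigma$ has no poles over $B\times T$.

\emph{Step 3: regularity over $\ol B\setminus B$.} Let $b$ be a local coordinate centered at a point of $\ol B\setminus B$. By Step 1, near any point above it, $Z$ has analytic coordinates $(z,t)$ with $b=z^k$. So $\partial$ is holomorphic there and $\partial z=0$. At a point where $\ol C\to\ol B$ is smooth, $\omega$ is generated by some $dx$, and $\langle dx,\sigma\rangle=\partial(x\circ c)$ is holomorphic. At a node $xx'=b$, it is generated by $dx/x$. The function $x\circ c$ divides $z^k$, so it equals $z^a\varepsilon$ for a unit $\varepsilon$. Then $\langle dx/x,\sigma\rangle=\partial\varepsilon/\varepsilon$ is holomorphic. This proves the claim.

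\emph{Step 4: conclusion.} Let $\Gamma$ be a component of a general fiber of $Z\to T$. It is a projective curve dominating $\ol B$, and $\sigma|_\Gamma\ne0$. Hence
\[
\deg(c^*\omega|_\Gamma)\le0 .
\]
In case (1), write $\omega\sim_\bQ N+\pi^*H$ as in Fact \ref{fact}\eqref{f:pos}. Since $c$ is dominant, $c(\Gamma)$ is not contained in $N$. So the degree is positive, a contradiction. In case (2), $\omega$ is the pullback of the ample sheaf $\omega_F$, so $\Gamma\to F$ is constant. Then $\gamma$ is independent of $b$, and $D$ does not dominate $F\times T$.
\end{proof}

\section{Deformations of pencils}\label{sec:pencils}

We need the deformation invariance of pencils in a form that applies to families. Pencils are counted up to isomorphism of the target curve.

\begin{prop}\label{prop:pencils}
Let $Y\to S$ be a family and $g\ge2$. The pencils of genus $g$ on the fibers of $Y\to S$ are parametrized by a finite \'etale $S$-scheme $P$, possibly empty or disconnected. Over $P$ there is a universal pencil $Y\times_SP\to\cC$, where $\cC\to P$ is smooth and projective.
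\end{prop}

\begin{proof}
The triples $(s,F,p:Y_s\to F)$, with $F$ a smooth projective curve of genus $g$, form a relative $\Hom$ scheme over $S\times\mathfrak M_g$. This is a separated Deligne--Mumford stack, locally of finite type. Surjectivity of $p$ is an open condition, and on that locus the number of components of a general fiber of $p$ is locally constant. So the pencils form an open substack $P$. They have no automorphisms, so $P$ is an algebraic space.

Let $p:Z\to F$ be a pencil with $\dim Z=m$. By \cite[Theorem 2.1 and Proposition 7.6]{KolH}, we have $H^1(F,R^jp_*\omega_Z\otimes\omega_F)=0$ for all $j$, and $R^{m-1}p_*\omega_Z\cong\omega_F$. Serre duality gives
\[
H^1(Z,p^*\sT_F)^*\cong H^{m-1}(Z,\omega_Z\otimes p^*\omega_F)\cong H^0(F,\omega_F^{2}).
\]
So the injection $p^*:H^1(F,\sT_F)\to H^1(Z,p^*\sT_F)$ is bijective. Also $H^0(Z,p^*\sT_F)=0$.

Now consider a small extension of Artin rings and a given lifting of $Z$. The obstruction to lifting $p$ lies in $H^1(Z,p^*\sT_F)$. Changing the lifting of $F$ by a class $\eta$ changes the obstruction by $\pm p^*\eta$. So the pair $(F,p)$ lifts uniquely, and $P\to S$ is \'etale.

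By \cite[Theorem 1.10]{Cat91}, the map $p\mapsto p^*H^1(F,\bC)$ is a bijection from the pencils of genus $g$ on $Z$ to the $2g$-dimensional subspaces $V\oplus\ol V$ of $H^1(Z,\bC)$ with $V$ maximal isotropic for the cup product. Thus the number of pencils depends only on the topology of $Z$. It is finite by the theorem of de Franchis and Severi. A separated \'etale morphism whose fibers have constant finite cardinality is finite.
\end{proof}

\begin{lem}\label{lem:iterated}\leavevmode
\begin{enumerate}
\item If one fiber of a family is an iterated pencil, then all fibers are.
\item A projective manifold $Z$ is an iterated pencil if it has a generically finite dominant rational map to an iterated pencil, or to a tower over a point with generic fibers of genus at least two. The same holds if $Z$ has a morphism to a smooth tower over a point that is generically finite onto its image.
\end{enumerate}
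\end{lem}

\begin{proof}
We use induction on the dimension of the manifolds. For (1), Proposition \ref{prop:pencils} extends the given pencil to a morphism $p:Y\to\cC$ after an \'etale cover of the base. The locus in $\cC$ over which $p$ is smooth is connected and meets every fiber of $\cC$. Apply the inductive hypothesis to the family over this locus.

For (2), in each case $Z$ has a dominant rational map to a curve of genus at least two. In the last case this curve is a fiber of $f_i$, for the least $i$ such that $Z\to X_i$ is not constant. The rational map is a morphism, and its Stein factorization is a pencil of genus at least two. The general fiber of this pencil satisfies the same hypothesis as $Z$; in the first case this uses (1).
\end{proof}

A pencil of genus one need not deform. A non-isotrivial family of them does, up to isogeny.

\begin{prop}\label{prop:first}
Let $(T,0)$ be a smooth pointed curve and $Y\to B\times T$ a family. Let $\pi:C\to B$ be a non-isotrivial family of curves, and let $p_0:Y_0\to C$ be a surjective $B$-morphism with connected fibers. After an \'etale cover of $T$, there are a non-isotrivial family of curves $E\to B$, a finite $B$-morphism $C\to E$, and a surjective morphism $p:Y\to E\times T$ over $B\times T$ whose restriction to $Y_0$ is the composite $Y_0\to C\to E$.
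\end{prop}

\begin{proof}
Suppose first that the fibers of $\pi$ have genus at least two. After an \'etale cover of $T$, the scheme $P$ of Proposition \ref{prop:pencils} is a product $P_0\times T$. The map $p_0$ gives a section of $P_0\to B$. So it extends to $Y\to\cC$, for a family of curves $\cC\to B\times T$ with $\cC_0=C$. By Lemmas \ref{lem:curves} and \ref{lem:trivial}, $\cC=C\times T$ after a further \'etale cover of $T$. We take $E=C$.

Otherwise the genus is one, and we let $E\to B$ be the Jacobian of $\pi$. Put $\mathbb V=R^1\pi_*\bZ$. Let $\mathbb H$ be the local system on $B\times T$ of the first integral cohomology of the fibers of $Y$, and let $\mathbb H_t$ be its restriction to $B\times\{t\}$.

We claim that every morphism of local systems $\phi:\mathbb V\to\mathbb H_t$ respects the Hodge structures. By the theorem of the fixed part \cite[Theorem 7.22]{Sch}, the Hodge components of $\phi$ are flat. The component of type $(1,-1)$ kills $\mathbb V^{1,0}$. Its kernel is flat, while $\mathbb V^{1,0}$ is not, because $\pi$ is non-isotrivial. As $\mathbb V$ has rank two, this component is zero. The component of type $(-1,1)$ is its conjugate, so the claim follows.

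Thus the lattice $\Hom(\mathbb V,\mathbb H_0)$ is of type $(0,0)$, and the polarizations define a definite form on it. The group $\pi_1(T)$ preserves this form, so it acts through a finite quotient. After an \'etale cover of $T$, the map $p_0^*$ therefore extends to a morphism $\phi$ of variations of Hodge structure on $B\times T$. By \cite[4.4.3]{Del}, $\phi$ comes from a homomorphism $\alpha:\Alb(Y/B\times T)\to E\times T$.

Choose a zero-cycle $z$ of degree $m>0$ on the generic fiber of $Y\to B\times T$. The formula $y\mapsto\alpha(m[y]-z)$ defines a rational map $p:Y\dashrightarrow E\times T$, which is a morphism by Fact \ref{fact}\eqref{f:abh}. On each fiber it induces $m\phi$ on first cohomology. So $p$ is surjective, and its restriction to $Y_0$ contracts the fibers of $p_0$. That restriction therefore factors through a finite map $C\to E$.
\end{proof}

\section{Arbitrary towers}\label{sec:towers}

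We first prove a birational form of Theorem \ref{thm:main}, in which nothing is assumed about the canonical sheaf.

\begin{thm}\label{thm:birational}
Let $(T,0)$ be a smooth pointed curve and $Y\to B\times T$ a family. Assume that $Y_0$ is birational over $B$ to a tower with $\Var f_i\ge1$ for all $i$. Then, after an \'etale cover of $T$, there are a dense open $V\subseteq Y_0$ and an open immersion $V\times T\to Y$ over $B\times T$.
\end{thm}

\begin{proof}
We use induction on the height $n$, the case $n=0$ being trivial. After shrinking $B$, the first level is birational to a non-isotrivial family of curves $C\to B$, necessarily of positive genus. By Fact \ref{fact}\eqref{f:abh}, the map $Y_0\dashrightarrow C$ is a morphism $p_0$. Its fibers are connected, since $\bC(C)$ is algebraically closed in $\bC(Y_0)$.

Let $p:Y\to E\times T$ be given by Proposition \ref{prop:first}. Its discriminant is finite over $B\times T$, so it has dimension at most $\dim E$. A component dominating $E$ would thus be a divisor, and Proposition \ref{prop:key}(1) excludes this. So there is a dense open $E^\circ\subseteq E$ such that $p$ is smooth over all of $E^\circ\times T$. Let $Y^\circ$ be the preimage of $E^\circ\times T$, and let $C^\circ\subseteq C$ be the preimage of $E^\circ$.

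The Stein factorization of $Y^\circ\to E^\circ\times T$ is a finite \'etale scheme over $E^\circ\times T$, and its restriction to $t=0$ is $C^\circ$. By Remark \ref{rem:big}, it equals $C^\circ\times T$ after an \'etale cover of $T$. We obtain a family
\[
Y^\circ\to C^\circ\times T
\]
whose restriction to $t=0$ is birational to the tower $X_n\to\cdots\to X_1$. The inductive hypothesis, with $C^\circ$ in place of $B$, finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:covers}, it suffices to prove that $f$ is rigid. Let $Y\to U\times T$ be a deformation. By Theorem \ref{thm:birational}, for general $u$ and all $t$ the manifolds $Y_{u,t}$ and $X_u$ are birational. Being canonically polarized, they are isomorphic. By Lemma \ref{lem:trivial}, $Y\cong X\times T$ after an \'etale cover of $T$. Hence $Y_t\cong X$ for all $t$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:smooth}]
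The fibers of a smooth tower are canonically polarized \cite[\S1]{Pat}. So (1) implies (2) by Theorem \ref{thm:main}, and (2) implies (3) by Lemma \ref{lem:constant}.

For the last implication we follow the argument given in \cite[\S4]{Pat} for a projective base. Suppose that some $f_i$ is isotrivial. We show by induction on $n$ that there is an \'etale cover $W\times Z\to X_n$ over $U$, with $W\to U$ smooth and projective and $Z$ a projective manifold of positive dimension.

If $f_n$ is isotrivial, take for $Z$ its fiber and for $W$ an \'etale cover of $X_{n-1}$ that trivializes it. Otherwise there is such a cover $W\times Z\to X_{n-1}$ by induction, and we pull $f_n$ back to it. By Lemmas \ref{lem:curves} and \ref{lem:trivial}, after an \'etale cover of one factor the resulting family of curves is pulled back from the other factor. Its total space is then a product of the required kind.

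Since the cover is \'etale, $\omega_Z$ is ample and $\omega_W$ is ample over $U$. The Stein factorization $W\to U'\to U$ now exhibits a constant factor.
\end{proof}

\section{Families over products}\label{sec:products}

We prove Theorem \ref{thm:split} by induction, through a birational statement.

\begin{defn}
Let $S\subseteq U\times T$ be a dense open subset and $Y\to S$ a projective surjective morphism from a manifold.
\begin{enumerate}
\item $Y$ is \emph{split} if it is birational over $U\times T$ to $(A\times A')/G$. Here $A\to U$ and $A'\to T$ are dominant morphisms of varieties, and $G$ is a finite group acting faithfully on $A$ over $U$ and faithfully on $A'$ over $T$.
\item $Y$ \emph{has few rational curves} if the rational curves in the fibers of $Y\to S$ lie in a countable union of subvarieties of codimension at least two in $Y$.
\end{enumerate}
\end{defn}

Being split is symmetric in $U$ and $T$, and is not affected by shrinking them. We use two lemmas, which are proved at the end of the section. Lemma \ref{lem:biregular} turns a birational splitting into an isomorphism, and Lemma \ref{lem:descent} descends a splitting along \'etale covers of $U$ and $T$.

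\begin{prop}\label{prop:split}
Let $S\subseteq U\times T$ be a big open subset and $Y\to S$ a family of canonically polarized iterated pencils. If $Y$ has few rational curves, then $Y$ is split.
\end{prop}

\begin{proof}
We use induction on the relative dimension $n$, for all $U$ and $T$ at once. The case $n=0$ is trivial, and so is the case where $U$ or $T$ is a point. By Lemma \ref{lem:descent}, we may pass to \'etale covers of $U$ and $T$.

\emph{Step 1: the first pencil.} By Proposition \ref{prop:pencils} and Remark \ref{rem:big}, we may assume that there is a pencil $p:Y\to\cC$ over $S$, of genus at least two. Its smooth fibers are canonically polarized by adjunction, and we choose it so that they are iterated pencils (Lemma \ref{lem:iterated}). By Lemma \ref{lem:curves}, after possibly exchanging $U$ and $T$, the curve $\cC_{u,t}$ is independent of $t$. Shrinking $U$ and applying Lemma \ref{lem:trivial}, we may assume that $\cC=(C\times T)_S$ for a family of curves $C\to U$. If this family is isotrivial, we may assume that $C=F\times U$. Let $\Delta$ be the discriminant of $p$.

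\emph{Step 2: if no divisorial component of $\Delta$ dominates $C$, then $Y$ is split.} Remove from $C$ the closures of the images of these components, and call the result $C^\circ$. Then $S^\circ=(C^\circ\times T)_S\setminus\Delta$ is big in $C^\circ\times T$. The family $p^{-1}(S^\circ)\to S^\circ$ has relative dimension $n-1$ and few rational curves. By induction it is birational to $(A\times A')/G$, with $A$ over $C^\circ$ and $A'$ over $T$. Composing $A\to C^\circ$ with $C^\circ\to U$ shows that $Y$ is split.

If $C\to U$ is not isotrivial, then Step 2 applies by Proposition \ref{prop:key}(1). So assume that $\cC=F\times S$, a situation that is symmetric in $U$ and $T$. If Step 2 applies for neither ordering, then one divisorial component of $\Delta$ dominates $F\times T$ and one dominates $F\times U$. By Proposition \ref{prop:key}(2), their closures are
\[
D\times T\quad\text{and}\quad U\times E
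\]
for prime divisors $D\subset F\times U$ and $E\subset F\times T$ that dominate $F$. As $\Delta$ is finite over $S$, $D$ also dominates $U$ and $E$ also dominates $T$. We shall derive a contradiction.

\emph{Step 3: a slice of $Y$.} Let $c\in F$ be very general and put $Y_c=p^{-1}(\{c\}\times S)$. This is a manifold, projective over $S$, with relatively ample canonical sheaf and few rational curves. It is smooth over $S\setminus\Delta_c$. By Proposition \ref{prop:key}(2), every divisorial component of $\Delta_c$ is pulled back from $U$ or from $T$. So $S\setminus\Delta_c$ becomes big after shrinking $U$ and $T$, and $Y_c$ is split by induction. Applying Lemma \ref{lem:biregular} over the original $S$, we get
\[
Y_c\cong(A\times A')_S/G,
\]
where $A\to U$ and $A'\to T$ are projective and surjective, and the action is free.

Let $d$ and $d'$ be the relative dimensions of $A$ and $A'$, so that $d+d'=n-1$. The Zariski tangent spaces of the scheme $A_u$ have dimension at least $d$. Call $u$ \emph{bad} if one of them has larger dimension, and define bad points of $T$ in the same way. General points are not bad.

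For $s=(u,t)\in S$, the fiber of $Y_c$ over $s$ is a divisor in the $n$-dimensional manifold $Y_s$, and $A_u\times A'_t$ is \'etale and surjective over it. This has two consequences.
\begin{enumerate}
\item[(a)] The point $s$ lies in $\Delta_c$ if and only if $u$ or $t$ is bad.
\item[(b)] The points $u$ and $t$ are not both bad. Otherwise the divisor would have a tangent space of dimension at least $d+d'+2=n+1$.
\end{enumerate}

\emph{Step 4: the two components collide.} The set $D_c\times E_c$ is non-empty and of pure codimension two in $U\times T$. A given prime divisor of $U$ lies in $D_c$ for only finitely many $c$, because $D$ dominates $U$. Since $c$ is general, no component of $D_c\times E_c$ is a component of $(U\times T)\setminus S$. As $S$ is big, there is a point $(u,t)\in(D_c\times E_c)\cap S$.

For general $t'$, the point $(u,t')$ lies in $\Delta_c$ and $t'$ is not bad. So $u$ is bad by (a). By symmetry $t$ is bad. This contradicts (b).
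\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:split}]
All fibers are iterated pencils by Lemma \ref{lem:iterated}. The rational curves in the fibers sweep out countably many closed subvarieties $R_k\subseteq Y$. Each point of $R_k$ lies on a rational curve contained in $R_k$ and in a fiber.

No $R_k$ contains a fiber, as the fibers are of general type. So an $R_k$ of codimension one would map onto $U\times T$, and would cut out a uniruled divisor in every fiber. This is excluded by hypothesis. Hence $Y$ has few rational curves.

Proposition \ref{prop:split} and Lemma \ref{lem:biregular} give $Y\cong(A\times A')/G$ with a free action. Then $A\times A'\to U\times T$ is smooth, and hence so are $A\to U$ and $A'\to T$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:viehweg}]
(1) One direction is Lemma \ref{lem:constant}. For the other, let $X'\to U'$ be as in Definition \ref{def:rigid}, and suppose that it has a non-trivial deformation $Y\to U'\times T$. By the preceding proof, a very general fiber of $f$ contains no uniruled divisor. The same then holds for a very general fiber of $X'$, and these fibers are iterated pencils by Lemma \ref{lem:iterated}. So $Y\cong(A\times A')/G$ by Theorem \ref{thm:split}.

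If $A'\to T$ were finite, the $G$-set $A'_t$ would be independent of $t$, and so would $Y_t$. Thus a component $Z$ of $A'_0$ has positive dimension. Let $A\to U''\to U'$ be the Stein factorization. The \'etale cover $A\times Z\to X'\times_{U'}U''$ shows that $f$ has a constant factor.

(2) A manifold with ample cotangent bundle contains no rational curves. By (1) it suffices to exclude a constant factor. Suppose that there is one. For general $u'\in U'$, with image $u\in U$, we get a finite surjection $\psi:W_{u'}\times Z\to X_u$, and $\Omega_{X_u}$ is ample because ampleness is an open condition.

Assume that $\dim W_{u'}>0$. Take a general curve $\Gamma\subseteq W_{u'}$ and a non-zero tangent vector $v$ at a general point $z\in Z$. Then $d\psi(v)$ is a non-zero section of $\psi^*\sT_{X_u}$ along $\Gamma\times\{z\}$. This is impossible, since the dual of that bundle is ample. So $W_{u'}$ is a point, and $Z$ maps onto every general fiber of $f$. By Fact \ref{fact}\eqref{f:fin}, $f$ is isotrivial, a contradiction.
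\end{proof}

\begin{example}\label{ex:sharp}
Let $A\to U$ and $A'\to T$ be non-isotrivial families of cyclic triple covers of a fixed curve of genus two, each branched at three points. Arrange that a generator of $\bZ/3$ rotates by the same angle at all fixed points. Then $(A_u\times A'_t)/(\bZ/3)$ has only singularities of type $\frac13(1,1)$, and the minimal resolutions form a family $Y\to U\times T$.

The fibers dominate a product of curves of genus two, and their only rational curves are the exceptional $(-3)$-curves. So they are canonically polarized iterated pencils. Each fiber has pencils with general fibers $A_u$ and $A'_t$, so its isomorphism class depends on both $u$ and $t$. The conclusion of Theorem \ref{thm:split} would therefore make the fibers \'etale quotients of products of two curves of genus at least two. This is impossible, since they contain rational curves.
\end{example}

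\subsection{Lemmas}

\begin{lem}\label{lem:biregular}
Let $S\subseteq U\times T$ be a dense open subset, and let $Y\to S$ be a projective surjective morphism from a manifold, with $\omega_Y$ relatively ample. Assume that $Y$ has few rational curves and is split. Then $A$ and $A'$ can be chosen projective over $U$ and $T$, such that $G$ acts freely on $(A\times A')_S$ with quotient $Y$.
\end{lem}

\begin{proof}
By equivariant compactification and resolution, we may start with manifolds $A$ and $A'$ that are projective over $U$ and $T$. Put $Z=(A\times A')_S$. Let $\widetilde Y\to Y$ be the normalization of $Y$ in $\bC(Z)$, a Galois cover with group $G$.

Suppose that this cover is not \'etale. By purity of the branch locus, some $g\ne1$ fixes a prime divisor $R\subset\widetilde Y$ pointwise. The equivariant birational map $\widetilde Y\dashrightarrow Z$ is defined at the generic point of $R$, and sends it into $A^g\times(A')^g$. This set has codimension at least two, because both actions are faithful. By Fact \ref{fact}\eqref{f:abh}, $R$ is covered by rational curves lying in fibers over $S$. The same holds for its image in $Y$, which is a divisor. This contradicts the hypothesis.

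So $\widetilde Y$ is smooth with relatively ample canonical sheaf, and it is the relative canonical model of $Z\to S$. In particular $A\to U$ and $A'\to T$ have general fibers of general type. By \cite[Theorem 1.2]{BCHM}, they have relative canonical models $A^c$ and $A'^c$, on which $G$ acts. The K\"unneth formula for the pluricanonical sheaves gives $\widetilde Y=(A^c\times A'^c)_S$.
\end{proof}

\begin{lem}\label{lem:descent}
Let $S\subseteq U\times T$ be a big open subset, and let $Y\to S$ be a family of canonically polarized manifolds with few rational curves. Let $U'\to U$ and $T'\to T$ be \'etale covers, and let $Y'\to S'\subseteq U'\times T'$ be the pullback of $Y$. If $Y'$ is split, then so is $Y$.
\end{lem}

\begin{proof}
We may enlarge the two covers so that they are Galois, since a further \'etale pullback of $Y'$ is again split. Indeed, one replaces $A$ and $A'$ by suitable Galois covers and applies Lemma \ref{lem:biregular}; alternatively, the argument below works verbatim with the following data on such a pullback. By Lemma \ref{lem:biregular}, $Y'=(A\times A')_{S'}/G$ with a free action. Thus $Y'$, and any pullback of it to larger covers, carries
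\begin{itemize}
\item an idempotent endomorphism $e$ of the tangent sheaf, induced by the projection $\sT_A\oplus\sT_{A'}\to\sT_{A'}$;
\item a $U$-morphism $a$ to $A/G$ with $\ker da=\im e$ at general points.
\end{itemize}
We use only these data. So from now on $Y'\to Y$ is Galois, with a group $H$ that preserves the decomposition $\sT_{S'}=\sT_{U'}\oplus\sT_{T'}$.

\emph{Step 1: an invariant idempotent.} Say that an endomorphism of $\sT_{Y'}$ is \emph{compatible} if it lifts the projection $\sT_{U'}\oplus\sT_{T'}\to\sT_{T'}$. The endomorphism $e$ is compatible, and we claim that it commutes with every compatible $e'$.

Each fiber of $Y'$ has an \'etale cover by copies of components of some $A_u\times A'_t$, and we pull $e'$ back to it. By compatibility, the component $\sT_A\to\sT_{A'}$ of $e'$ takes values in $\sT_{A'/T'}$. Along a slice $\{x\}\times A'_t$ it therefore gives vector fields on $A'_t$. These vanish, since $A'_t$ has ample canonical sheaf. The component $\sT_{A'}\to\sT_A$ vanishes for the same reason. This proves the claim.

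Hence the conjugates $e_h$ of $e$, for $h\in H$, commute with each other. Their product $e_0$ is an $H$-invariant compatible idempotent with image $\bigcap_h\im e_h$. It descends to $Y$.

\emph{Step 2: the fibration it defines.} The maps $a\circ h$ give an $H$-equivariant map from $Y'$ to the fiber product $N$ over $U$ of $|H|$ copies of $A/G$. So we get a $U$-morphism $Y\to N/H$. Let $M$ be the normalization in $\bC(Y)$ of the closure of its image. Shrink $M$ so that $M\to U$ is smooth and the preimage $Y^\circ\to M$ is smooth with connected fibers. Then $\sT_{Y^\circ/M}=\im e_0$, because these two subbundles agree at general points.

Let $S_M=(M\times T)_S$, a big open subset of $M\times T$. The morphism $r:Y^\circ\to S_M$ is projective. It is smooth because $\im e_0$ surjects onto $\sT_T$, and its canonical sheaf is relatively ample by adjunction. The subbundle $\ker e_0$ maps isomorphically to $\sT_M$, and to zero in $\sT_T$. So local vector fields on $M$ lift holomorphically to $Y^\circ$. Integrating them shows that the isomorphism class of $r^{-1}(m,t)$ is independent of $m$.

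\emph{Step 3: the splitting.} Fix a general $m\in M$, shrink $T$ so that $\{m\}\times T\subseteq S_M$, and put $A_1'=Y^\circ_m$. Apply Lemma \ref{lem:trivial} with the factors exchanged. It gives a Galois \'etale cover $A_1\to M$, with group $G_1$, such that
\[
Y^\circ\times_MA_1\cong(A_1\times A_1')_S .
\]
An element $g\in G_1$ acts on the right side by $(x,y)\mapsto(gx,\phi_{g,x}(y))$, where $\phi_{g,x}$ takes values in the scheme $\Aut_T(A_1')$. That scheme is finite and unramified over $T$, so $\phi_{g,x}$ is independent of $x$. Thus the action is diagonal. Dividing $A_1$ by the kernel of the action on $A_1'$ makes both actions faithful. Hence $Y$ is split.
\end{proof}

\section{Rigidity and the iterated Kodaira--Spencer map}\label{sec:iks}

Let $f:X\to U$ be a family of canonically polarized $n$-folds over a curve, and let $\xi\in H^1(X_u,\sT_{X_u})$ be the Kodaira--Spencer class of a non-zero tangent vector at $u$. Up to a non-zero factor, the value of $\iks_f$ at $u$ is
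\[
\xi^n\in H^n(X_u,\wedge^n\sT_{X_u})
\]
(see \cite[\S2]{Pat}). The target of $\iks_f$ is a vector bundle with these fibers. So we have to construct a smooth tower with $\Var f_i\ge1$ for all $i$ and $\xi^n=0$ at every point. We start with its first level.

Let $K$ be the Klein quartic and $\Gamma=\mathrm{PSL}_2(\mathbb F_7)$. The quotient map $j:K\to K/\Gamma=\bP^1$ is branched over $0$, $1$ and $\infty$, with indices $3$, $2$ and $7$. Put $U=\bP^1\setminus\{0,1,\infty\}$, and let $Y$ be the normalization of
\[
\{(x_1,x_2,u)\in K\times K\times U \mid j(x_1)=u\,j(x_2)\}.
\]
Denote the two projections by $\phi_1,\phi_2:Y\to K$. The map $(j\circ\phi_1,u):Y\to\bP^1\times U$ is the quotient by $\Gamma^2$. It is branched along the disjoint sections $0$, $1$, $\infty$ and $u$, with indices $3$, $2$, $7$ and $2$. In particular, $Y\to U$ is smooth and projective.

\begin{lem}\label{lem:vanishing}
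Let $\sL=\sT_{Y_u}\otimes\phi_1^*\sT_K\otimes\phi_2^*\sT_K$. Then $H^1(Y_u,\sL)^{\Gamma^2}=0$.
\end{lem}

\begin{proof}
Let $q:Y_u\to\bP^1$ be the quotient map. By the Hurwitz formula, the three factors of $\sL$ are equivariantly isomorphic to $q^*\sT_{\bP^1}(-q^*R)$, where $R$ is respectively
\[
\tfrac23[0]+\tfrac67[\infty]+\tfrac12[1]+\tfrac12[u],\qquad
\tfrac23[0]+\tfrac67[\infty]+\tfrac12[1],\qquad
\tfrac23[0]+\tfrac67[\infty]+\tfrac12[u].
\]
The sum of these divisors is $2[0]+\frac{18}7[\infty]+[1]+[u]$, and its round-up has degree $7$. Hence $(q_*\sL)^{\Gamma^2}\cong\sO_{\bP^1}(6-7)$, which has no first cohomology.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iks}]
\emph{The tower.} Kodaira's construction \cite[V.14]{BHPV} gives an \'etale cover $K'\to K$ and a non-isotrivial family $\rho:Q\to K'$ of curves of genus at least two. Let $X_1$ be a connected component of $Y\times_{K\times K}(K'\times K')$, and let $X_1\to U'\to U$ be the Stein factorization. We keep the names $\phi_1,\phi_2$ for the two maps $X_1\to K'$. Put
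\[
X_2=X_1\times_{\phi_1,K'}Q,\qquad X=X_3=X_2\times_{\phi_2,K'}Q .
\]
This is a smooth tower over $U'$, and $f_2$ and $f_3$ are not isotrivial. Neither is $f_1$. Indeed, a fixed curve has finitely many pairs of non-constant maps to $K$, and the pair $(\phi_1,\phi_2)$ on a fiber determines $u$. By Theorem \ref{thm:main}, $X\to U'$ is stably rigid.

\emph{Forms on $Y_u$.} Choose a $\Gamma^2$-invariant $C^\infty$ section $v$ of $\sT_Y|_{Y_u}$ that lifts $\partial/\partial u$. Put $\mu=\dbar v$, a $(0,1)$-form with values in $\sT_{Y_u}$, and $\sigma_i=d\phi_i(v)$, a $C^\infty$ section of $\phi_i^*\sT_K$. Then $\dbar\sigma_i=d\phi_i(\mu)$. The form $\mu\sigma_1\sigma_2$ has values in $\sL$ and is invariant. By Lemma \ref{lem:vanishing},
\[
\mu\sigma_1\sigma_2=\dbar\beta
\]
for some $C^\infty$ section $\beta$ of $\sL$. We pull all these objects back to a fiber $X_{u'}$ with $u'$ over $u$.

\emph{The Kodaira--Spencer class of $X$.} Choose a $C^\infty$ splitting $h:\rho^*\sT_{K'}\to\sT_Q$ of $d\rho$. Then $\kappa=\dbar h$ is a $\dbar$-closed $(0,1)$-form with values in $\rho^*\Omega_{K'}\otimes\sT_{Q/K'}$. Let $h_i$ and $\kappa_i$ be the pullbacks of $h$ and $\kappa$ by the two projections $X\to Q$.

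Viewing $X$ inside $X_1\times Q\times Q$, the vector field $(v,h_1\sigma_1,h_2\sigma_2)$ is tangent to $X$ and lifts $\partial/\partial u$. Applying $\dbar$, we find that $\xi$ is represented by
\[
\widetilde\mu+\kappa_1\sigma_1+\kappa_2\sigma_2,\qquad\text{where }\ \widetilde\mu=\bigl(\mu,\ h_1\,d\phi_1(\mu),\ h_2\,d\phi_2(\mu)\bigr).
\]
The three summands take values in three $C^\infty$ line subbundles whose direct sum is $\sT_{X_{u'}}$. So each summand has square zero. The sheaf $\wedge^3\sT_{X_{u'}}$ is holomorphically the tensor product of the pullbacks of $\sT_{Y_u}$ and of the two copies of $\sT_{Q/K'}$. Under this identification, $\xi^3$ is represented up to sign by
\[
6\,\mu\sigma_1\sigma_2\wedge\kappa_1\wedge\kappa_2=6\,\dbar(\beta\,\kappa_1\wedge\kappa_2).
\]
Hence $\xi^3=0$, which settles the case $n=3$.

\emph{Larger heights.} For $n>3$, take the fiber product over $U'$ of $X$ with $n-3$ copies of $X_1$. This is a smooth tower with non-isotrivial levels, so it is stably rigid. Its Kodaira--Spencer class is $\xi+\eta_1+\dots+\eta_{n-3}$, where the $\eta_k$ come from curves and so satisfy $\eta_k^2=0$. Every non-zero term in the $n$-th power of this class would be divisible by $\xi^3$. So the power is zero.
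\end{proof}

\end{document}
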